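# Global well-posedness through contact for two- and three-dimensional MEMS with a dielectric layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clamped elastic plate is attracted by an electrode covered with an insulating layer, which the plate may touch. The force is determined by a transmission problem in the moving region below the plate. Laurençot and Walker proved that weak solutions exist for two-dimensional devices. We prove existence, uniqueness and Lipschitz dependence on the initial state, globally in time, for both two- and three-dimensional devices. The voltage and the initial energy are arbitrary, the plate occupies any bounded Lipschitz domain, and the permittivity of the layer need only be measurable in the vertical variable. We also prove the energy equality, a smoothing estimate, and convergence to the set of equilibria.

## 1. Setting and results

### 1.1. The model

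We make the following assumptions.

* **(A1)** $n\in\{1,2\}$, $D\subset\mathbb R^n$ is a bounded Lipschitz domain, $H,d,V,\beta>0$ and $\tau,a\ge0$. We put $Q=D\times(-H-d,\infty)$, with points $(x,z)$.
* **(A2)** $\sigma\in L^\infty(Q)$, $\operatorname{ess\,inf}\sigma>0$, $\nabla_x\sigma\in L^\infty(Q)$, and $\sigma$ equals a constant $\sigma_2$ for $z>-H$.
* **(A3)** $h:\overline Q\to\mathbb R$ is Lipschitz, $h=0$ for $z=-H-d$, and $h=V$ for $z\ge0$.

The device has dimension $n+1$, and the insulating layer is $D\times(-H-d,-H)$. Only the values of $h$ on $\partial Q$ matter. Every Lipschitz function on $\partial D\times[-H-d,0]$ that equals $0$ at the bottom and $V$ at the top extends to a function satisfying (A3).

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(D)$, and $\langle\cdot,\cdot\rangle$ for the pairing of $H^{-2}(D)$ with $H^2_0(D)$. Let
$$K=\{u\in H_0^2(D):u\ge-H\},\qquad K_3=K\cap W^{2,3}_{\rm loc}(D).$$
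Then $K\subset C(\overline D)$ and $K_3\subset C^1(D)$. For $u\in K$ set
$$\Omega(u)=\{(x,z)\in Q:z<u(x)\},\qquad \mathcal A(u)=\{\psi\in h+H^1_0(Q):\psi=V\text{ a.e. in }Q\setminus\Omega(u)\}.$$
The potential $\psi_u$ is the minimizer in
$$J(u)=\min_{\psi\in\mathcal A(u)}\frac12\int_Q\sigma|\nabla\psi|^2 .$$
It solves $\operatorname{div}(\sigma\nabla\psi_u)=0$ in $\Omega(u)$. The total energy is
$$E(u)=E_m(u)-J(u),\qquad E_m(u)=\frac\beta2\|\Delta u\|^2+\frac\tau2\|\nabla u\|^2+\frac a4\|\nabla u\|^4 .$$

For $u\in K_3$ the electrostatic force is
$$g(u)(x)=\frac{1+|\nabla u(x)|^2}{2\sigma_2}\Big(\lim_{z\uparrow u(x)}F_u(x,z)\Big)^2,\qquad F_u=\sigma\partial_z\psi_u. \tag{1.1}$$
Lemma 3.2 shows that the limit exists for a.e. $x$ and that $g(u)\in L^{3/2}_{\rm loc}(D)$. Since $\nabla u=0$ on the contact set $\{u=-H\}$, formula (1.1) agrees with the force in [1], both on and off that set.

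The evolution problem is
$$\partial_tu+\beta\Delta^2u-(\tau+a\|\nabla u\|^2)\Delta u+\partial\mathbb I_K(u)\ni-g(u),\qquad u(0)=u_0. \tag{1.2}$$
For $f\in L^2(D)$ we write $f\in\partial E(u)$ if $u\in K_3$ and
$$\langle E_m'(u),v-u\rangle+\int_Dg(u)(v-u)\ge(f,v-u) \tag{1.3}$$
for all $v\in K$ such that $v-u$ has compact support in $D$. Corollary 5.2 shows that then $g(u)\in H^{-2}(D)$ and (1.3) holds for all $v\in K$. An *equilibrium* is a function $u$ with $0\in\partial E(u)$.

**Definition 1.1.** Let $0<T\le\infty$. A *solution* of (1.2) on $[0,T)$ is a function
$$u\in L^\infty_{\rm loc}([0,T);H^2_0(D))\cap H^1_{\rm loc}([0,T);L^2(D))$$
such that $u(0)=u_0$ and $-\partial_tu(t)\in\partial E(u(t))$ for a.e. $t$.

### 1.2. Previous results

The best result I know for (1.2) is due to Laurençot and Walker [1, Theorem 1.2], and it builds on their analysis of the potential in [2]. They take $n=1$, a permittivity of class $C^2$ in the layer, and piecewise $C^2$ boundary data satisfying compatibility and growth conditions. For $u_0\in K$ they construct a global weak solution with
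$$E(u(t))+\frac12\int_0^t\|\partial_tu\|^2\le E(u_0).$$
They also show that every weak solution lies in $L^2_{\rm loc}([0,\infty);H^s(D))$ for $s<7/2$ [1, Corollary 1.3]. They do not prove uniqueness, and their bounds grow exponentially in time. The later papers [3, 4, 5] treat stationary problems for this and related models, again with $n=1$.

For $n=2$, the free boundary model without an insulating layer is well posed on smooth convex domains until the plate touches down [6, 7]; see [8] for hinged plates. These papers obtain global existence under smallness assumptions that exclude contact. Evolution with contact has also been studied for a reduced model with an explicit local force [9], and for the parabolic biharmonic obstacle problem with no electrostatic force [10].

### 1.3. New results

**Theorem 1.2.** *Assume (A1)–(A3). For every $u_0\in K$, problem (1.2) has exactly one solution $u$ on $[0,\infty)$. If $\|\Delta u_0\|\le R$, the following hold with a constant $C_R$ that depends only on $R$ and the data in (A1)–(A3).*

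1. *We have $u\in C([0,\infty);H^2_0(D))$, $\sup_{t\ge0}\|\Delta u(t)\|\le C_R$, and*
$$E(u(t))+\int_0^t\|\partial_tu\|^2=E(u_0)\qquad\text{for all }t\ge0.$$
2. *If $v$ is the solution with initial value $v_0\in K$ and $\|\Delta v_0\|\le R$, then*
$$\|u(t)-v(t)\|^2+\beta\int_0^t\|\Delta(u-v)\|^2\le C_Re^{C_Rt}\|u_0-v_0\|^2 .$$
3. *We have $\|\partial_tu(t)\|\le C_R(1+t^{-1/2})$ for a.e. $t$, and $\partial_tu\in L^2_{\rm loc}((0,\infty);H^2_0(D))$. For every $t>0$, $u(t)\in H^3_{\rm loc}(D)$ and $g(u(t))\in H^{-2}(D)$.*
4. *As $t\to\infty$, $\operatorname{ess\,sup}_{s>t}\|\partial_tu(s)\|\to0$. The orbit is relatively compact in $H^2_0(D)$, and its $\omega$-limit set is a nonempty compact connected set of equilibria.*

**Corollary 1.3.** *Under the assumptions of [1, Theorem 1.2], the weak solution in the sense of [1] is unique and has properties 1–4.*

*Proof.* In [1], $D=(-L,L)$ and the boundary data have the form $h(x,z,u(x))$. They equal $0$ on the ground plate and $V$ on the graph of $u$. On the lateral boundary they equal $h(\pm L,z,0)$, which is Lipschitz in $z$ and independent of $u$. So (A1)–(A3) hold, and the potentials and forces coincide with ours.

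By [1, Corollary 1.3], any weak solution satisfies $u(t)\in H^3(D)\subset W^{2,3}(D)$ for a.e. $t$. It is therefore a solution in the sense of Definition 1.1. ∎

To my knowledge, uniqueness is new for $n=1$, and existence is new as well for $n=2$. Assumption (A2) allows stacks of layers with jumps of the permittivity between them. We do not claim that the $\omega$-limit set is a single point.

### 1.4. Method

There are two difficulties. At contact, the plate meets the discontinuity of $\sigma$ and the air gap has cusps. Also, for $n=2$ the energy does not control the slope of the plate.

In Section 3 we prove a local estimate for the potential that involves neither the slope of the plate nor its distance from the layer. In Section 4 we deduce that $g$ is Lipschitz on certain convex sets $S(R,\ell)$, whose elements have controlled curvature below the length scale $\ell$. In Section 5 we show that a state moving with speed $M$ belongs to $S(R,\ell)$ with $\ell\approx(1+M)^{-1/3}$. It follows that $\partial E$ is monotone up to an error of order $(1+M)^{7/6}$. This is integrable in time because $7/6\le2$.

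Several tools are borrowed. The use of $H^1$ bounds for $\sigma\partial_z\psi_u$ that are uniform up to contact comes from [2], where $n=1$. Expressing boundary terms through curvature is classical [11, §3.1]. For shape derivatives see [12, Chapter 5], and for estimates of second shape derivatives in nonsmooth domains see [13]. The use of second differences in fourth-order obstacle problems goes back to Frehse [14].

## 2. Preliminaries

Constants $C$ depend only on the data in (A1)–(A3). Constants $C_R$ may also depend on $R\ge1$.

Put $\rho(x)=\operatorname{dist}(x,\partial D)$. For $\varphi\in H_0^2(D)$ we have $\|\nabla^2\varphi\|=\|\Delta\varphi\|$. The Sobolev embedding and Hardy's inequality [11, Theorem 1.4.4.4] give
$$\|\varphi\|_{C^{0,1/2}(\overline D)}+\|\nabla\varphi/\rho\|+\|\varphi/\rho^2\|\le C\|\Delta\varphi\|. \tag{2.1}$$
Since the stretching terms in $E_m$ are convex,
$$\langle E_m'(u)-E_m'(v),u-v\rangle\ge\beta\|\Delta(u-v)\|^2. \tag{2.2}$$

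**Lemma 2.1.** *For $u\in K$ the potential $\psi_u$ is well defined, $|\psi_u|\le C$, and*
$$0\le J(u)\le C(1+\|\Delta u\|),\qquad E(u)\ge\frac\beta4\|\Delta u\|^2-C. \tag{2.3}$$
*If $u_k\in K$ and $u_k\rightharpoonup u$ in $H^2_0(D)$, then $J(u_k)\to J(u)$ and $\psi_{u_k}-\psi_u\to0$ in $H^1(Q)$.*

*Proof.* Let $L_0=\max\{\operatorname{Lip}h,V/d\}$ and define
$$m_u=L_0\big(\min\{u(x),0\}-z\big)_+,\qquad h_u=V+\max\{-m_u,\min\{h-V,m_u\}\}.$$
On $\partial Q$ we have $|h-V|\le m_u$, so $h_u=h$ there. Also $h_u=V$ for $z\ge\min\{u,0\}$. Thus $h_u\in\mathcal A(u)$. The closed affine space $\mathcal A(u)$ is therefore nonempty, and the minimizer exists and is unique. Truncation gives $\min h\le\psi_u\le\max h$. Moreover,
$$J(u)\le C+C\|\nabla\min\{u,0\}\|^2=C-C\int_D\min\{u,0\}\Delta u\le C+CH|D|^{1/2}\|\Delta u\|.$$
This proves (2.3).

If $u_k\rightharpoonup u$, then $u_k\to u$ uniformly and in $H^1(D)$, so $h_{u_k}-h_u\to0$ in $H^1(Q)$. Set
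$$y=\psi_u-h_u,\qquad y_\varepsilon(x,z)=y\big(x,z+\varepsilon(z+H+d)\big).$$
Then $y_\varepsilon\to y$ in $H^1_0(Q)$ as $\varepsilon\downarrow0$, and $y_\varepsilon=0$ for $z\ge u(x)-\varepsilon d/(1+\varepsilon)$. For fixed $\varepsilon$ and large $k$ we thus have $h_{u_k}+y_\varepsilon\in\mathcal A(u_k)$. Hence $\limsup J(u_k)\le J(u)$.

On the other hand, uniform convergence of $u_k$ shows that every weak limit of $\psi_{u_k}-h$ belongs to $\mathcal A(u)-h$. By lower semicontinuity and uniqueness of the minimizer, this limit is $\psi_u-h$ and $J(u_k)\to J(u)$. Convergence of the energies gives strong convergence. ∎

### Curvature at small scales

Set
$$\kappa=\tfrac72-n\ge\tfrac32,\qquad r_0=\min\{1,d/4\}.$$
An open ball $B=B(x_B,r)\subset\mathbb R^n$ is *admissible* if $r\le r_0$ and $4B\subset D$. Fix $\eta_0\in C_c^\infty(B(0,2))$ with $0\le\eta_0\le1$ and $\eta_0=1$ on $B(0,1)$. Put $\eta_B=\eta_0((\cdot-x_B)/r)$. For $0<\ell\le r_0$ define
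$$X_B(u)=\int_D\eta_B^2|\nabla^2u|^3,\qquad [u]_\ell=\sup\big\{(r^\kappa X_B(u))^{1/3}:B\text{ admissible},\ r\le\ell\big\},$$
$$S(R,\ell)=\{u\in K:\|\Delta u\|\le R,\ [u]_\ell\le1\},\qquad \|\varphi\|_\ell^2=\|\Delta\varphi\|^2+\ell^{-4}\|\varphi\|^2 .$$
The quantity $[\cdot]_\ell$ is a seminorm, possibly infinite, and $[u]_\ell\le\|\nabla^2u\|_{L^3(D)}$. The set $S(R,\ell)$ is convex and contained in $K_3$. By Fatou's lemma it is closed in $H^2_0(D)$.

All computations with the potential will be made for profiles in the convex set
$$K_\infty=\{u\in C_c^\infty(D):\min u>-H\}.$$

**Lemma 2.2.** *For $u\in K$ there are $u_k\in K_\infty$ with $u_k\to u$ in $H^2_0(D)$. If $u\in K_3$, they can be chosen so that also $u_k\to u$ in $W^{2,3}_{\rm loc}(D)$ and $\limsup_k[u_k]_\ell\le[u]_\ell$ for every $\ell$.*

*Proof.* Choose $\chi_\varepsilon\in C_c^\infty(D;[0,1])$ that vanishes on $\{\rho\le\varepsilon\}$, equals $1$ on $\{\rho\ge2\varepsilon\}$, and satisfies $|\nabla^j\chi_\varepsilon|\le C\varepsilon^{-j}$ for $j\le3$. Then $\chi_\varepsilon u\in K$. The error
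$$e_\varepsilon=\nabla^2(\chi_\varepsilon u)-\chi_\varepsilon\nabla^2u$$
is supported in $\{\varepsilon\le\rho\le2\varepsilon\}$ and is bounded by $C(|\nabla u|/\rho+|u|/\rho^2)$. By (2.1), $\|e_\varepsilon\|\to0$. Thus $\chi_\varepsilon u\to u$ in $H^2_0(D)$, and this holds for every $u\in H^2_0(D)$.

Likewise $\|\nabla e_\varepsilon\|\le C\varepsilon^{-1}\|\Delta u\|$. The Gagliardo–Nirenberg inequality then gives $\|e_\varepsilon\|_{L^3}\le C\varepsilon^{-n/6}\|\Delta u\|$. If $B$ is admissible and $2B$ meets $\{\rho\le2\varepsilon\}$, then $r\le\varepsilon$. Therefore
$$[\chi_\varepsilon u]_\ell\le[u]_\ell+C\varepsilon^{\kappa/3-n/6}\|\Delta u\|,\qquad \frac\kappa3-\frac n6\ge\frac16 .$$

Finally, mollify $(1-\varepsilon)\chi_\varepsilon u$ at a sufficiently small scale. The result lies in $K_\infty$. The mollification error can be made arbitrarily small in $H^2(D)$, and also in $W^{2,3}(D)$ if $u\in K_3$. ∎

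### A partition of unity

Put $\rho_\ell=\min\{\rho,\ell\}$. This function is $1$-Lipschitz. The Whitney construction therefore gives a locally finite cover of $D$ by admissible balls $B_j=B(x_j,r_j)$, with $r_j=\rho_\ell(x_j)/4$ and bounded overlap. It also gives a partition of unity $\alpha_j\in C_c^\infty(B_j)$ with $|\nabla^i\alpha_j|\le Cr_j^{-i}$ for $i\le2$. The constants are independent of $\ell$, and $3r_j\le\rho_\ell\le5r_j$ on $B_j$.

For $\varphi\in C_c^\infty(D)$ set
$$\varphi_j=\alpha_j\varphi,\qquad q_j=|\nabla\varphi_j|+|\varphi_j|/r_j,\qquad y_j=\|\nabla^2\varphi_j\|.$$
By (2.1) and $\|\nabla\varphi\|^2\le\|\varphi\|\|\Delta\varphi\|$,
$$\sum_jy_j^2\le C\int_D\Big(|\nabla^2\varphi|^2+\frac{|\nabla\varphi|^2}{\rho_\ell^2}+\frac{\varphi^2}{\rho_\ell^4}\Big)\le C\|\varphi\|_\ell^2. \tag{2.4}$$
The rescaled Sobolev inequalities give
$$\|\varphi_j\|_{L^\infty}\le Cr_j^{2-n/2}y_j,\qquad\|q_j\|_{L^4}\le Cr_j^{1-n/4}y_j,\qquad\|q_j\|_{L^6}\le Cr_j^{1-n/3}y_j. \tag{2.5}$$

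## 3. A local estimate for the potential

Let $u\in K_\infty$. Write $\psi=\psi_u$, $F=F_u$, $g=g(u)$ and $\Omega=\Omega(u)$, and let $\Gamma$ be the graph of $u$ over $D$. Subscripts $i,j\in\{1,\dots,n\}$ and $z$ denote derivatives in this section.

Near each point of $\Gamma$, the function $\psi$ is harmonic and smooth up to $\Gamma$. Since $\nabla_x\sigma$ is bounded, horizontal difference quotients give $\psi_i\in H^1_{\rm loc}(\Omega)$ and
$$\operatorname{div}(\sigma\nabla\psi_i+(\partial_i\sigma)\nabla\psi)=0. \tag{3.1}$$
Moreover, $F_i=\sigma\psi_{iz}+(\partial_i\sigma)\psi_z$ and $F_z=-\sum_i(\sigma\psi_i)_i$. Hence the vector field
$$P=(\nabla_x\psi,\,F/\sigma_2)$$
belongs to $H^1(\Omega\cap O)$ for every open $O\Subset Q$, and
$$C^{-1}|\nabla\psi|\le|P|\le C|\nabla\psi|,\qquad|\nabla P|\le C\sum_i|\nabla\psi_i|+C|P|. \tag{3.2}$$

Put $\gamma(x)=\psi_z(x,u(x))$, $N=(-\nabla u,1)$ and $\partial_N=N\cdot\nabla$. The outer normal times the surface element of $\Gamma$ is $N\,dx$. Since $\psi=V$ on $\Gamma$, we have there
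$$P=\nabla\psi=\gamma N,\qquad g=\frac{\sigma_2}2|P|^2=\frac{\sigma_2}2(1+|\nabla u|^2)\gamma^2. \tag{3.3}$$
Differentiating $\nabla\psi=\gamma N$ along $\Gamma$ gives
$$\psi_{iz}=\gamma_i-u_i\psi_{zz},\qquad \psi_{ij}=-(\gamma u_i)_j-u_j\psi_{iz}.$$
Together with $\Delta\psi=0$, this yields $(1+|\nabla u|^2)\psi_{zz}=2\nabla\gamma\cdot\nabla u+\gamma\Delta u$. Substituting back, we obtain on $\Gamma$
$$\partial_N\psi_z=\operatorname{div}(\gamma\nabla u), \tag{3.4}$$
$$\partial_N\psi_i=(1+|\nabla u|^2)\gamma_i-(\nabla\gamma\cdot\nabla u)u_i+\gamma(\nabla u\cdot\nabla u_i-u_i\Delta u).$$
Multiplying the last identity by $\psi_i=-\gamma u_i$ and summing gives
$$\sum_i\psi_i\partial_N\psi_i=-\tfrac12\nabla u\cdot\nabla(\gamma^2)+\gamma^2\big(|\nabla u|^2\Delta u-\nabla^2u(\nabla u,\nabla u)\big). \tag{3.5}$$

For an admissible ball $B$ of radius $r$, set
$$z_B=\inf_{3B}u,\qquad Z_B=\{(x,z):x\in B,\ z_B-r<z<u(x)\}.$$
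If $\|\Delta u\|\le R$, then (2.1) gives
$$0\le u-z_B\le C_Rr^{1/2}\quad\text{on }3B. \tag{3.6}$$

**Lemma 3.1.** *If $u\in K_\infty$, $\|\Delta u\|\le R$, and $B$ is admissible with radius $r$, then*
$$\int_{Z_B}\big(|\nabla P|^2+|P|^4\big)+\int_D\eta_B^2\,g(u)^{3/2}\le CX_B(u)+C_Rr^{-\kappa}.$$

*Proof.* Write $\eta=\eta_B$. Let $\vartheta(z)$ equal $0$ for $z\le z_B-2r$, equal $1$ for $z\ge z_B-r$, and be affine in between. Put $\xi=\eta\vartheta$. Then $\xi=\eta$ on $\Gamma$, and $\xi$ vanishes near the rest of $\partial\Omega$. Define
$$I_0=\int_\Omega(\xi^2+|\nabla\xi|^2)|P|^2,\qquad I_1=\int_\Omega\xi^2|\nabla P|^2,\qquad I_2=\int_\Omega\xi^2|P|^4 .$$
These integrals are finite, since $H^1$ embeds locally in $L^6$ in dimension $n+1\le3$.

*Step 1: the bound for $I_0$.* Take a Lipschitz cutoff $\tilde\xi$ that equals $1$ on $2B\times[z_B-2r,\infty)$, vanishes outside $3B\times(z_B-3r,\infty)$, and satisfies $|\nabla\tilde\xi|\le C/r$. Note that $z_B-3r>-H-d$. Test the equation for $\psi$ with $\tilde\xi^2(\psi-V)$. Boundedness of $\psi$ and (3.6) give
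$$\int_\Omega\tilde\xi^2|\nabla\psi|^2\le C\int_\Omega|\nabla\tilde\xi|^2\le C_Rr^{-2}r^{n+1/2}.$$
Hence $I_0\le C_Rr^{n-7/2}=C_Rr^{-\kappa}$.

*Step 2: the bound for $I_1$.* Multiply (3.1) by $\xi^2\psi_i$, integrate by parts and sum over $i$. By (3.2) and Young's inequality,
$$I_1\le CI_0+C\Big|\int_D\eta^2\sum_i(\psi_i\partial_N\psi_i)(x,u(x))\,dx\Big|.$$
Insert (3.5) and integrate its first term by parts in $x$. By (3.3), each of $\gamma^2$, $\gamma^2|\nabla u|$ and $\gamma^2|\nabla u|^2$ is at most $Cg$. Thus
$$I_1\le CI_0+C\int_D\eta^2|\nabla^2u|\,g+C\int_D\eta|\nabla\eta|\,g .$$
Integration along vertical lines gives
$$\int_D\eta|\nabla\eta|\,g=\frac{\sigma_2}2\int_\Omega\eta|\nabla\eta|\,\partial_z(\vartheta^2|P|^2)\le CI_0^{1/2}I_1^{1/2}+CI_0 .$$
Consequently,
$$I_1\le CI_0+C\int_D\eta^2|\nabla^2u|\,g. \tag{3.7}$$

*Step 3: the bound for $I_2$.* Test the equation for $\psi$ with $(\psi-V)\xi^2\min\{|P|^2,k\}\in H^1_0(\Omega)$ and let $k\to\infty$. Since $\psi$ is bounded,
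$$I_2\le C\int_\Omega\big(\xi^2|P|^2|\nabla P|+\xi|\nabla\xi||P|^3\big)\le CI_2^{1/2}\big(I_1^{1/2}+I_0^{1/2}\big).$$
Hence $I_2\le C(I_0+I_1)$.

*Step 4: conclusion.* Integrating along vertical lines once more,
$$\int_D\eta^2g^{3/2}=\Big(\frac{\sigma_2}2\Big)^{3/2}\int_\Omega\partial_z(\xi^2|P|^3)\le CI_2^{1/2}\big(I_1^{1/2}+I_0^{1/2}\big)\le C(I_0+I_1).$$
Combining this with Step 3, (3.7) and Young's inequality, we get
$$I_1+I_2+\int_D\eta^2g^{3/2}\le CI_0+C\int_D\eta^2|\nabla^2u|\,g\le CI_0+CX_B(u)+\frac12\int_D\eta^2g^{3/2}.$$
Absorb the last term, use Step 1, and note that $\xi=1$ on $Z_B$. ∎

**Lemma 3.2.** *Let $u\in K_3$ with $\|\Delta u\|\le R$. Then $g(u)$ is well defined by (1.1), and for every admissible ball*
$$\int_D\eta_B^2\,g(u)^{3/2}\le CX_B(u)+C_Rr^{-\kappa}. \tag{3.8}$$
*The sequence of Lemma 2.2 satisfies $g(u_k)\to g(u)$ in $L^1_{\rm loc}(D)$.*

*Proof.* Fix an admissible ball $B$. On $B\times(0,r)$ set
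$$G_k(x,s)=F_{u_k}(x,u_k(x)-s),\qquad G(x,s)=F_u(x,u(x)-s).$$
By Lemma 2.1, $F_{u_k}\to F_u$ in $L^2(Q)$. The changes of variables preserve measure and converge uniformly, so $G_k\to G$ in $L^2(B\times(0,r))$.

By Lemma 3.1, $\partial_sG_k$ is bounded in $L^2$. Thus $\partial_sG\in L^2$. In particular $G$ has a representative that is absolutely continuous in $s\in[0,r]$ for a.e. $x$, and this defines the limit in (1.1).

Apply the inequality
$$\|y(\cdot,0)\|_{L^2(B)}^2\le r^{-1}\|y\|_{L^2}^2+2\|y\|_{L^2}\|\partial_sy\|_{L^2}$$
to $y=G_k-G$. It shows that $G_k(\cdot,0)\to G(\cdot,0)$ in $L^2(B)$. Convergence in $W^{2,3}_{\rm loc}$ implies that $\nabla u_k\to\nabla u$ locally uniformly, so $g(u_k)\to g(u)$ in $L^1(B)$. Now (3.8) follows from Lemma 3.1 and Fatou's lemma. ∎

## 4. Lipschitz continuity of the force

**Proposition 4.1.** *The map $g$ sends $S(R,\ell)$ into a bounded subset of $H^{-2}(D)$. There is a constant $L_R$, independent of $\ell\in(0,r_0]$, such that for $u,v\in S(R,\ell)$ and $\omega\in H^2_0(D)$,*
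$$|\langle g(v)-g(u),\omega\rangle|\le L_R\ell^{1/2}\|v-u\|_\ell\|\omega\|_\ell, \tag{4.1}$$
$$|J(v)-J(u)+\langle g(u),v-u\rangle|\le L_R\ell^{1/2}\|v-u\|_\ell^2. \tag{4.2}$$

*Proof. Step 1: variations at a smooth profile.* Let $u\in K_\infty$ and $\varphi\in C_c^\infty(D)$, and use the notation of Section 3. Choose $\theta\in C_c^\infty((-H,\infty))$ equal to $1$ near the range of $u$. For small $s$, the diffeomorphism
$$\Phi_s(x,z)=(x,z+s\varphi(x)\theta(z))$$
maps $\Omega$ onto $\Omega(u+s\varphi)$. It is the identity near the layer and near the lateral boundary.

The function $\psi_{u+s\varphi}\circ\Phi_s$ solves a uniformly elliptic Dirichlet problem on $\Omega$. The boundary values are fixed, and the coefficients depend smoothly on $s$ in $L^\infty$. So this function depends smoothly on $s$ in $H^1(\Omega)$. The coefficients are smooth for $z>-H$. By elliptic regularity, the dependence is therefore also smooth in every $C^k$ on compact subsets of $\{x\in D,\ -H<z\le u(x)\}$. We use these facts only qualitatively.

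The shape derivative
$$\psi'_\varphi=\partial_s(\psi_{u+s\varphi}\circ\Phi_s)|_{s=0}-\varphi\theta\,\partial_z\psi\in H^1(\Omega)$$
solves $\operatorname{div}(\sigma\nabla\psi'_\varphi)=0$. It equals $-\varphi\gamma$ on $\Gamma$ and vanishes on the rest of $\partial\Omega$. Green's formula and (3.3) give
$$\frac d{ds}J(u+s\varphi)\Big|_{s=0}=\int_\Omega\sigma\nabla\psi\cdot\nabla\psi'_\varphi+\int_Dg\varphi=-2\int_Dg\varphi+\int_Dg\varphi=-\int_Dg\varphi. \tag{4.3}$$

Next, differentiate $g(u+s\varphi)=\frac{\sigma_2}2|\nabla\psi_{u+s\varphi}|^2(x,u+s\varphi)$. By (3.3) and (3.4),
$$\partial_sg(u+s\varphi)|_{s=0}=\sigma_2\gamma\big(\partial_N\psi'_\varphi+\varphi\operatorname{div}(\gamma\nabla u)\big).$$
Multiply by $\omega\in C_c^\infty(D)$ and integrate. Use Green's formula in the first term and integrate the second by parts in $x$. This gives
$$\begin{aligned}b_u(\varphi,\omega)&:=\frac d{ds}\int_Dg(u+s\varphi)\,\omega\,\Big|_{s=0}\\&=-\int_\Omega\sigma\nabla\psi'_\varphi\cdot\nabla\psi'_\omega+\frac{\sigma_2}2\int_D\gamma^2\big(\varphi\omega\Delta u-\nabla(\varphi\omega)\cdot\nabla u\big).\end{aligned}$$
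The bilinear form $b_u$ is symmetric, and
$$|b_u(\varphi,\varphi)|\le\int_\Omega\sigma|\nabla\psi'_\varphi|^2+C\int_Dg\,\big(\varphi^2|\nabla^2u|+|\varphi||\nabla\varphi|\big). \tag{4.4}$$

*Step 2: the bound for $b_u$.* Suppose in addition that $\|\Delta u\|\le2R$ and $[u]_\ell\le2$. We use the partition of unity of Section 2. By Lemma 3.1,
$$\int_{Z_{B_j}}\big(|\nabla P|^2+|P|^4\big)+\int_{B_j}\big(g^{3/2}+|\nabla^2u|^3\big)\le C_Rr_j^{-\kappa}. \tag{4.5}$$

Let $\vartheta_j(z)$ equal $0$ for $z\le z_{B_j}-r_j$, equal $1$ for $z\ge z_{B_j}$, and be affine in between. Put $\zeta_j=\varphi_j\vartheta_jF/\sigma_2\in H^1(\Omega)$. The finite sum $-\sum_j\zeta_j$ has the same boundary values as $\psi'_\varphi$. Dirichlet's principle and bounded overlap give
$$\int_\Omega\sigma|\nabla\psi'_\varphi|^2\le C\sum_j\int_\Omega|\nabla\zeta_j|^2\le C\sum_j\int_{Z_{B_j}}\big(\varphi_j^2|\nabla P|^2+q_j^2|P|^2\big).$$
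By (3.6), the vertical sections of $Z_{B_j}$ have length at most $C_Rr_j^{1/2}$. Hence (2.5) and (4.5) yield
$$\int_{Z_{B_j}}\varphi_j^2|\nabla P|^2\le C_Rr_j^{4-n-\kappa}y_j^2=C_Rr_j^{1/2}y_j^2,$$
$$\int_{Z_{B_j}}q_j^2|P|^2\le C_Rr_j^{1/4}\|q_j\|_{L^4}^2\,r_j^{-\kappa/2}\le C_Rr_j^{1/2}y_j^2 .$$

For the last integral in (4.4), note that $\varphi^2\le C\sum_j\varphi_j^2$. Also $|\varphi||\nabla\varphi|\le C\sum_jr_jq_j^2$, because overlapping balls have comparable radii. By Hölder's inequality, (2.5) and (4.5),
$$\int_Dg\,\varphi_j^2|\nabla^2u|\le C_Rr_j^{-\kappa}\|\varphi_j\|_{L^\infty}^2\le C_Rr_j^{1/2}y_j^2,$$
$$r_j\int_Dg\,q_j^2\le C_Rr_j^{1-2\kappa/3}\|q_j\|_{L^6}^2\le C_Rr_j^{2/3}y_j^2 .$$

Since $r_j\le\ell\le1$, summation and (2.4) give $|b_u(\varphi,\varphi)|\le L_R\ell^{1/2}\|\varphi\|_\ell^2$. By symmetry and polarization,
$$|b_u(\varphi,\omega)|\le L_R\ell^{1/2}\|\varphi\|_\ell\|\omega\|_\ell. \tag{4.6}$$

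*Step 3: the bound in $H^{-2}$.* Let $u\in K_3$ with $\|\Delta u\|\le2R$ and $[u]_\ell\le2$. For $\varphi\in C_c^\infty(D)$, estimates (3.8), (2.5) and (2.4) give
$$\begin{aligned}\int_Dg(u)|\varphi|&\le C_R\sum_jr_j^{2-n/2}\,r_j^{n/3}\,r_j^{-2\kappa/3}y_j=C_R\sum_jr_j^{n/2-1/3}y_j\\&\le C_R\Big(\int_D\rho_\ell^{-2/3}\Big)^{1/2}\|\varphi\|_\ell .\end{aligned}$$
The last integral is finite because $D$ is Lipschitz. By density and Fatou's lemma, the bound holds for all $\varphi\in H^2_0(D)$.

*Step 4: conclusion.* Approximate $u,v\in S(R,\ell)$ by $u_k,v_k\in K_\infty$ as in Lemma 2.2. For large $k$, every point of the segment from $u_k$ to $v_k$ satisfies the hypotheses of Step 2. Integrating (4.3) and (4.6) along this segment proves (4.1) and (4.2) for $u_k,v_k$ and $\omega\in C_c^\infty(D)$.

By Lemma 3.2 and Step 3, $g(u_k)\rightharpoonup g(u)$ and $g(v_k)\rightharpoonup g(v)$ in $H^{-2}(D)$. By Lemma 2.1, $J(u_k)\to J(u)$ and $J(v_k)\to J(v)$. Let $k\to\infty$ and then use density in $\omega$. ∎

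## 5. Regularity in the obstacle problem

The next result allows the force to be evaluated at a second profile $w$. This is needed in the existence proof.

**Proposition 5.1.** *For every $R\ge1$ there is $c_R\in(0,r_0]$, with $L_Rc_R^{1/2}\le\beta/2$, that has the following property. Let $M\ge0$ and*
$$\ell=\ell(R,M):=c_R(1+M)^{-1/3}.$$
*Let $u\in K$, $w\in K_3$ and $f\in L^2(D)$ satisfy $\|\Delta u\|\le R$, $\|f\|\le M$, and*
$$\langle E_m'(u),v-u\rangle+\int_Dg(w)(v-u)\ge(f,v-u)$$
*for all $v\in K$ with $v-u$ compactly supported in $D$. If $w=u$ or $w\in S(R,\ell)$, then $u\in H^3_{\rm loc}(D)\cap S(R,\ell)$.*

*Proof.* Put $f_1=f+(\tau+a\|\nabla u\|^2)\Delta u$ and $q=f_1-g(w)$. Then $\|f_1\|\le M+C_R$ and $q\in L^{3/2}_{\rm loc}(D)$. The hypothesis reads
$$\beta\int_D\Delta u\,\Delta(v-u)\ge\int_Dq\,(v-u). \tag{5.1}$$
Fix an admissible ball $B$ of radius $r$ and write $\eta=\eta_B$. For a coordinate vector $e$ and $0<s<r$ let
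$$\delta_sy=\frac{y(\cdot+se)-y}s,\qquad\delta_s^2y=\frac{y(\cdot+se)-2y+y(\cdot-se)}{s^2}.$$

*Step 1: $u\in H^3_{\rm loc}$.* Put $U=\eta(u+H)\ge0$. The function $v=u+\frac{s^2}2\eta\,\delta_s^2U$ is allowed in (5.1), because $v+H\ge(1-\eta^2)(u+H)\ge0$.

For $y\in H^2(\mathbb R^n)$, integration by parts gives
$$\begin{aligned}\int\Delta u\,\Delta(\eta y)-\int\Delta U\,\Delta y={}&\int\Delta u\,(2\nabla\eta\cdot\nabla y+y\Delta\eta)\\&+\int\nabla\big(2\nabla\eta\cdot\nabla u+(u+H)\Delta\eta\big)\cdot\nabla y .\end{aligned}$$
The right side is at most $C'\|y\|_{H^1}$ in absolute value. So is $\int q\eta y$, because $H^1\subset L^3$. Here $C'$ may depend on $u$, $q$ and $B$, but not on $s$. Taking $y=\delta_s^2U$ and using (5.1), we obtain
$$\beta\|\Delta\delta_sU\|^2=-\beta\int\Delta U\,\Delta\delta_s^2U\le C'\|\delta_s^2U\|_{H^1}\le C'\|\Delta\delta_sU\|.$$
Thus $\delta_sU$ is bounded in $H_0^2(D)$ as $s\to0$. Since $e$ and $B$ are arbitrary, $u\in H^3_{\rm loc}(D)$.

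*Step 2: the quantitative estimate.* The function $v=u+\frac{s^2}2\eta^2\delta_s^2u$ is allowed in (5.1) for the same reason as before. Integrate by parts once and divide by $s^2/2$. As $s\to0$, we have $\delta_s^2u\to\partial_e^2u$ in $H^1_{\rm loc}$. Summing over $e$ gives
$$\beta\int_D\nabla\Delta u\cdot\nabla(\eta^2\Delta u)\le-\int_Dq\,\eta^2\Delta u .$$
Hence
$$\|\eta\nabla\Delta u\|^2\le C_Rr^{-2}+C\int_D\eta^2|q||\Delta u|. \tag{5.2}$$

Let $Y=\|\nabla(\eta\nabla^2u)\|$, which is finite by Step 1. Apply the identity
$$\int\eta^2\big(|\nabla^2y|^2-|\Delta y|^2\big)=\int\big(\Delta(\eta^2)|\nabla y|^2-\nabla^2(\eta^2)(\nabla y,\nabla y)\big)$$
to $y=\partial_iu$. It gives $Y^2\le C\|\eta\nabla\Delta u\|^2+C_Rr^{-2}$. By (5.2), Young's inequality, and (3.8) applied to $w$,
$$Y^2\le C_R(r^{-2}+r^{-\kappa}+M)+CX_B(u)+CX_B(w). \tag{5.3}$$

For $n\le2$ we have $\|y\|_{L^4}^2\le C\|y\|_{L^2}\|y\|_{H^1}$. Together with Poincaré's inequality on $2B$, this gives
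$$X_B(u)\le\|\nabla^2u\|\,\|\eta\nabla^2u\|_{L^4}^2\le C_RY. \tag{5.4}$$

Now let $r\le\ell$. By hypothesis, either $X_B(w)=X_B(u)$ or $X_B(w)\le r^{-\kappa}$. In both cases, (5.3), (5.4) and Young's inequality imply
$$X_B(u)^2\le C_RY^2\le C_R(r^{-2}+r^{-\kappa}+M).$$
Since $\kappa\ge3/2$ and $r\le\ell\le1$,
$$\big(r^\kappa X_B(u)\big)^2\le C_R(2\ell+\ell^3M)\le3C_Rc_R .$$
The constant $C_R$ does not depend on $c_R$. Choosing $c_R$ small enough gives $[u]_\ell\le1$. ∎

**Corollary 5.2.**

*(a) If $f\in\partial E(u)$, then $u\in H^3_{\rm loc}(D)$, $g(u)\in H^{-2}(D)$, and (1.3) holds for all $v\in K$.*

*(b) If $f_i\in\partial E(u_i)$, $\|\Delta u_i\|\le R$ and $\|f_i\|\le M$ for $i=1,2$, then*
$$(f_1-f_2,u_1-u_2)\ge\frac\beta2\|\Delta(u_1-u_2)\|^2-C_R(1+M)^{7/6}\|u_1-u_2\|^2. \tag{5.5}$$

*(c) If $f_k\in\partial E(u_k)$, $u_k\rightharpoonup u$ in $H^2_0(D)$ and $f_k\rightharpoonup f$ in $L^2(D)$, then $u_k\to u$ in $H^2_0(D)$ and $f\in\partial E(u)$.*

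*Proof.* (a) Apply Proposition 5.1 with $w=u$, and then Proposition 4.1. Given $v\in K$, use $u+\chi_\varepsilon(v-u)\in K$ in (1.3), with $\chi_\varepsilon$ as in Lemma 2.2, and let $\varepsilon\to0$.

(b) Both $u_i$ belong to $S(R,\ell)$ with $\ell=\ell(R,M)$. Test the inequality for each $u_i$ with the other one and add. By (2.2) and (4.1),
$$(f_1-f_2,u_1-u_2)\ge\beta\|\Delta(u_1-u_2)\|^2-L_R\ell^{1/2}\|u_1-u_2\|_\ell^2 .$$
Now use $L_R\ell^{1/2}\le\beta/2$ and $\ell^{-7/2}=c_R^{-7/2}(1+M)^{7/6}$.

(c) The sequence $u_k$ converges in $L^2(D)$, so by (b) it is Cauchy in $H^2_0(D)$. All $u_k$ lie in one closed set $S(R,\ell)$, and hence so does $u$. By (4.1) we can pass to the limit in (1.3). ∎

## 6. Proof of Theorem 1.2

### 6.1. Uniqueness and properties of all solutions

Let $u,v$ be solutions on $[0,T)$ with $\|\Delta u\|,\|\Delta v\|\le R$. Apply (5.5) at a.e. time, with $M=\max\{\|\partial_tu\|,\|\partial_tv\|\}$. Since $7/6\le2$, there is a constant $\Lambda_R$ such that
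$$\frac d{dt}\|u-v\|^2+\beta\|\Delta(u-v)\|^2\le\Lambda_R\big(1+\|\partial_tu\|^2+\|\partial_tv\|^2\big)\|u-v\|^2 .$$
For $0\le s\le t<T$, Gronwall's lemma gives
$$\begin{aligned}&\|u(t)-v(t)\|^2+\beta\int_s^t\|\Delta(u-v)\|^2\\&\qquad\le\|u(s)-v(s)\|^2\exp\Big(\Lambda_R\int_s^t\big(1+\|\partial_tu\|^2+\|\partial_tv\|^2\big)\Big).\end{aligned} \tag{6.1}$$
Every solution is bounded in $H^2_0(D)$ on compact time intervals, so (6.1) proves **uniqueness**.

Take $v=u(\cdot+\varepsilon)$ in (6.1), divide by $\varepsilon^2$, and let $\varepsilon\downarrow0$. Whenever the right derivative $\partial_t^+u$ exists in $L^2(D)$ at $s$ and $t$, we get
$$\|\partial_t^+u(t)\|^2+\beta\int_s^t\|\Delta\partial_tu\|^2\le\|\partial_t^+u(s)\|^2\exp\Big(\Lambda_R\int_s^t\big(1+2\|\partial_tu\|^2\big)\Big). \tag{6.2}$$
The derivative exists at a.e. time. Hence
$$\partial_tu\in L^\infty_{\rm loc}((0,T);L^2(D))\cap L^2_{\rm loc}((0,T);H^2_0(D)). \tag{6.3}$$

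On a compact subinterval of $(0,T)$, the solution is therefore absolutely continuous in $H^2_0(D)$. By Proposition 5.1 it takes its values there in one set $S(R,\ell)$. By Proposition 4.1, $E$ is Lipschitz on this set, and for $v,w$ in it
$$E(v)-E(w)=\langle E_m'(w)+g(w),v-w\rangle+O(\|\Delta(v-w)\|^2).$$
So $E(u(\cdot))$ is locally absolutely continuous on $(0,T)$, with derivative $\langle E_m'(u)+g(u),\partial_tu\rangle$. Test (1.3) at time $t$ with $v=u(t\pm\varepsilon)$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This shows that the derivative equals $-\|\partial_tu\|^2$ a.e. Thus
$$E(u(t))+\int_s^t\|\partial_tu\|^2=E(u(s)),\qquad0<s\le t<T. \tag{6.4}$$

### 6.2. Existence for $u_0\in K_\infty$

*The initial force is bounded.* Choose $\varepsilon>0$ with $u_0=0$ on $\{\rho\le2\varepsilon\}$. The function $\psi_{u_0}-V$ is harmonic in
$$O=\{x\in D:\rho(x)<\varepsilon\}\times(-H/2,0).$$
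It vanishes on the top of $O$, and on the rest of $\partial O$ it is bounded in absolute value by $C'|z|$ for some $C'$. On the outer side this follows from (A3), on the inner side from smoothness up to the graph, and on the bottom from boundedness.

The weak maximum principle gives $|\psi_{u_0}-V|\le C'|z|$ in $O$. Thus $g(u_0)$ is bounded near $\partial D$. It is also smooth in $D$. Consequently,
$$f_0:=E_m'(u_0)+g(u_0)\in L^2(D),\qquad f_0\in\partial E(u_0).$$

*A modified problem.* Fix $T<\infty$. By (2.3), $e_0:=E(u_0)-\inf_KE$ is finite, and there is $R$ such that $E(v)\le E(u_0)$ implies $\|\Delta v\|\le R-1$. Set
$$M=1+\|f_0\|e^{\Lambda_R(T+2e_0)},\qquad\ell=\ell(R,M),\qquad S=S(R,\ell),\qquad\mu=\beta\ell^{-4}.$$
Proposition 5.1 gives $u_0\in S$. Let $\Pi$ be the nearest-point projection onto $S$ in the Hilbert space $(H^2_0(D),\|\cdot\|_\ell)$. Since $\Pi$ is $1$-Lipschitz, (4.1) gives, for all $u,v,\omega\in H^2_0(D)$,
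$$|\langle g(\Pi u)-g(\Pi v),\omega\rangle|\le\frac\beta2\|u-v\|_\ell\|\omega\|_\ell. \tag{6.5}$$

Define a multivalued operator $A$ in $L^2(D)$ by declaring that $f\in Au$ if $u\in K$ and
$$\langle E_m'(u)+g(\Pi u),v-u\rangle\ge(f,v-u)\qquad\text{for all }v\in K.$$
Then $f_0\in Au_0$. If $f_i\in Au_i$ for $i=1,2$, then (2.2) and (6.5) give
$$(f_1-f_2,u_1-u_2)+\mu\|u_1-u_2\|^2\ge\frac\beta2\|u_1-u_2\|_\ell^2. \tag{6.6}$$
In particular, $A+\mu/2$ is monotone.

The operator $A+\mu$ is onto. Indeed, given $f\in L^2(D)$, send $w\in H^2_0(D)$ to the minimizer over $K$ of the strictly convex coercive functional
$$v\mapsto E_m(v)+\frac\mu2\|v\|^2+\langle g(\Pi w),v\rangle-(f,v).$$
By (2.2) and (6.5), this map is a contraction with constant $1/2$ for $\|\cdot\|_\ell$. Its fixed point $u$ satisfies $f\in Au+\mu u$. By Minty's theorem, $A+\mu/2$ is maximal monotone, and hence so is $A+\mu$.

We now use the following form of the Kōmura–Kato theorem; see [15, Chapter III] or [16, §4.1].

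> Let $A+\mu$ be maximal monotone in a Hilbert space, and let $u_0\in D(A)$. Then there is a locally Lipschitz curve $u$ on $[0,\infty)$ with $u(0)=u_0$ and $u(t)\in D(A)$ for all $t$. Its right derivative exists at every $t\ge0$, and $-\partial_t^+u(t)$ is the element of least norm in $Au(t)$. The function $e^{-\mu t}\|\partial_t^+u(t)\|$ is nonincreasing.

Let $u$ be this curve. By (6.6) it is continuous in $H^2_0(D)$. Also $\|\partial_t^+u(0)\|\le\|f_0\|\le M-1$.

*The modification is inactive.* Let $t_*$ be the supremum of those $t\in[0,T]$ for which
$$\|\Delta u\|\le R\quad\text{and}\quad\|\partial_t^+u\|\le M\qquad\text{on }[0,t].$$
Then $t_*>0$. For $t<t_*$, Proposition 5.1 with $w=\Pi u(t)$ gives $u(t)\in S$. Hence $\Pi u(t)=u(t)$, and $u$ solves (1.2) on $[0,t_*)$.

By continuity in $H^2_0(D)$ and Lemma 2.1, identity (6.4) also holds for $s=0$. Therefore $\|\Delta u\|\le R-1$ on $[0,t_*)$ and $\int_0^{t_*}\|\partial_tu\|^2\le e_0$. Then (6.2) with $s=0$ gives $\|\partial_t^+u\|\le M-1$ on $[0,t_*)$.

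Since $u$ is continuous in $H^2_0(D)$ and $e^{-\mu t}\|\partial_t^+u(t)\|$ is nonincreasing, the bounds that define $t_*$ persist slightly beyond $t_*$. Thus $t_*=T$. Since $T$ is arbitrary, uniqueness yields a solution on $[0,\infty)$. It satisfies (6.4) for all $s\ge0$.

### 6.3. Existence for $u_0\in K$

By Lemma 2.2, choose $u_{0,k}\in K_\infty$ with $u_{0,k}\to u_0$ in $H^2_0(D)$. Let $u_k$ be the corresponding solutions. The energy equality and (2.3) give constants $R'$ and $e'$, independent of $k$, such that
$$\sup_{t\ge0}\|\Delta u_k(t)\|\le R',\qquad\int_0^\infty\|\partial_tu_k\|^2\le e'. \tag{6.7}$$

For any solution $v$ satisfying these two bounds, integrate (6.2) over $s\in((t-1)_+,t)$. This gives, for a.e. $t$,
$$\min\{t,1\}\,\|\partial_tv(t)\|^2\le e^{\Lambda_{R'}(1+2e')}\int_{(t-1)_+}^t\|\partial_tv\|^2. \tag{6.8}$$

By (6.1), $u_k$ is Cauchy in $C([0,T];L^2(D))\cap L^2(0,T;H^2_0(D))$ for every $T<\infty$. Its limit $u$ satisfies $u(0)=u_0$ and the bounds (6.7). Moreover $\partial_tu_k\rightharpoonup\partial_tu$ in $L^2(0,\infty;L^2(D))$.

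Fix $0<s<t$. By (6.8) and Proposition 5.1, all $u_k$ take their values on $[s,t]$ in one set $S(R',\ell)$. The same then holds for $u$ at a.e. time in $[s,t]$. By (4.1) and the local Lipschitz continuity of $E_m'$,
$$E_m'(u_k)+g(u_k)\to E_m'(u)+g(u)\qquad\text{in }L^2(s,t;H^{-2}(D)).$$
For each $v\in K$ we can therefore pass to the limit in the integrated inequality and obtain
$$\int_s^t\big\langle\partial_tu+E_m'(u)+g(u),\,v-u\big\rangle\ge0 .$$
Since $s$ and $t$ are arbitrary and $K$ is separable, $-\partial_tu\in\partial E(u)$ at a.e. time. This proves **existence**.

### 6.4. Properties 1–4

*Property 1.* By Lemma 2.1, $E$ is sequentially weakly lower semicontinuous on $K$. Since $u_k(s)\rightharpoonup u(s)$ in $H^2_0(D)$,
$$E(u(s))\le\liminf_kE(u_k(s))\le\lim_kE(u_{0,k})=E(u_0).$$
As $s\downarrow0$ we have $u(s)\rightharpoonup u_0$ in $H^2_0(D)$, so lower semicontinuity gives $E(u(s))\to E(u_0)$. Thus (6.4) holds for $s=0$.

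All terms of $E$ except $\frac\beta2\|\Delta u\|^2$ are sequentially weakly continuous. Hence $\|\Delta u(s)\|\to\|\Delta u_0\|$, and $u(s)\to u_0$ strongly. Continuity for $t>0$ follows from (6.3). Finally, the energy equality and (2.3) give
$$\sup_{t\ge0}\|\Delta u(t)\|^2+\int_0^\infty\|\partial_tu\|^2\le C_R. \tag{6.9}$$

*Property 2.* This follows from (6.1) and (6.9).

*Property 3.* The assertions about $\partial_tu$ follow from (6.3), (6.8) and (6.9). Given any $t>0$, choose times $t_k\to t$ at which the equation and (6.8) hold. Corollary 5.2(c), applied along a subsequence, provides $f(t)\in\partial E(u(t))$ with
$$\min\{t,1\}\,\|f(t)\|^2\le C_R\int_{(t-1)_+}^t\|\partial_tu\|^2. \tag{6.10}$$
Corollary 5.2(a) now gives $u(t)\in H^3_{\rm loc}(D)$ and $g(u(t))\in H^{-2}(D)$.

*Property 4.* By (6.9), $\int_{t-1}^t\|\partial_tu\|^2\to0$ as $t\to\infty$. So (6.8) gives the decay of $\partial_tu$, and (6.10) gives $f(t)\to0$ in $L^2(D)$.

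Every sequence $t_k\to\infty$ has a subsequence along which $u(t_k)\rightharpoonup u_\infty$ in $H^2_0(D)$. By Corollary 5.2(c), the convergence is strong and $0\in\partial E(u_\infty)$. Thus the orbit is relatively compact, and all its limit points as $t\to\infty$ are equilibria. The $\omega$-limit set is the decreasing intersection of the compact connected sets $\overline{u([t,\infty))}$. It is therefore nonempty, compact and connected. ∎
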